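# FINITELY MANY COCHAIN OPERATIONS AND HOMOTOPY TYPE.

Claude

*Autonomous unpublished manuscript*

**Abstract.** The integral cochains of a space carry infinitely many multilinear operations: the cup product, the cup-$i$ products, and all the higher homotopies between them. We prove that a finite number of these operations, depending only on $d$, determines the homotopy type of every simply connected finite complex of dimension $\le d$. We also prove that an abstract finite system of operations comes from such a complex, provided that it extends to a fixed larger finite system whose reductions modulo finitely many primes come from complexes. Homotopy types of a given dimension are thus classified by integral solutions of finitely many equations, subject to congruences modulo a fixed integer.

## Introduction.

Let $X$ be a simply connected space. Ndombol and Thomas [NT] showed that the Steenrod operations of the free loop space $X^{S^1}$ can be read, through the isomorphism of Jones [Jo], on the Hochschild homology of the cochains of $X$. To do so they equip the cochains with extra operations. A strongly homotopy commutative structure is not enough ([NT], 3.8), and they add an infinite family of operations for each prime. If one goes on adding operations one reaches the $E_\infty$-structure. Mandell [M2] proved in 2006 that this structure, taken over $\mathbb Z$, determines $X$ when $X$ has finite type.

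It is natural to ask whether the process can be stopped. *Given $d$, is there a finite list of multilinear operations on integral cochains such that, for simply connected finite complexes of dimension $\le d$:*

*(Q.1) the list determines the homotopy type,*

*(Q.2) the list separates the homotopy classes of maps,*

*(Q.3) the abstract systems of operations which come from complexes are singled out by congruences?*

The model for this question is Whitehead's classification for $d=4$ by cup products and Pontryagin squares [Wh]. Baues [Ba] treats $d=5$ with invariants of another kind. We answer all three parts for every $d$.

Fix a non-unital $E_\infty$-operad $\mathcal O$ built by attaching free cells one at a time. Let $\mathcal O_N$ be generated by the first $N$ cells (1.2). An $\mathcal O_N$-algebra is a complex with $N$ multilinear operations $\mu_1,\dots,\mu_N$, where the boundary of $\mu_k$ is a prescribed expression in the earlier operations. The list may begin with the cup product, the cup-1 product and an associating homotopy. *Morphisms* and *equivalences* of such algebras are taken after inverting quasi-isomorphisms. The reduced integral cochains $\tilde C^*X$ form an $\mathcal O_N$-algebra for every $N$.

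**Theorem A.** *For every $d\ge 2$ there is an integer $N$ with the following properties. Let $X$ be any pointed finite complex of dimension $\le d$, and $Y$ any pointed simply connected space of finite type.*

*1) Every morphism of $\mathcal O_N$-algebras $\tilde C^*Y\to\tilde C^*X$ is chain homotopic to the map induced by a continuous map $X\to Y$.*

*2) Two maps $X\to Y$ which induce the same morphism of $\mathcal O_N$-algebras are homotopic.*

*3) If $X$ is simply connected and $\tilde C^*X$, $\tilde C^*Y$ are equivalent $\mathcal O_N$-algebras, then $X\simeq Y$.*

The integer $N$ depends neither on the number of cells nor on the torsion. In particular the operations needed have a bounded number of inputs. With $\mathbb F_p$ coefficients no finite list determines the $p$-adic homotopy type, even for two-cell complexes of dimension 3 (Example 3.2).

A *$d$-model of order $N$* is an $\mathcal O_N$-algebra whose underlying complex consists of finitely generated free abelian groups in degrees $2,\dots,d$. We call it *admissible* if, for each prime $p\le N$, its reduction mod $p$ is equivalent, as an $\mathcal O_N$-algebra over $\mathbb F_p$, to $\tilde C^*(X_p;\mathbb F_p)$ for some finite complex $X_p$ of dimension $\le d$. No relation is required between the $X_p$.

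For given ranks, a model is an integral solution of a finite system of polynomial equations. Admissibility depends only on the class of this solution modulo $\prod_{p\le N}p$.

**Theorem B.** *For all $d$ and $N$ there is $N'\ge N$ such that every admissible $d$-model of order $N'$ is equivalent, as an $\mathcal O_N$-algebra, to $\tilde C^*X$ for a simply connected finite complex $X$ of dimension $\le d$.*

**Theorem C.** *Choose $N$ by Theorem A, and then $N'$ by Theorem B. The cochain functor gives a bijection from the homotopy types of simply connected finite complexes of dimension $\le d$ to the $\mathcal O_N$-equivalence classes of admissible $d$-models of order $N'$. In particular one finite list of operations determines the unstable algebra $HH_*C^*(X;\mathbb F_p)\cong H^*(X^{S^1};\mathbb F_p)$, in all degrees and for all primes $p$.*

The proofs use compactness. They give no explicit values of $N$ and $N'$, and they do not list the admissible residue classes.

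The closest earlier result is Theorem A of [M2], which corresponds to $N=\infty$. Paragraphs 1.5 and 1.6 adapt Mandell's use of the arithmetic square and of Witt vectors. The step which gives uniformity is to run this argument in a category of *sequences* of complexes, and to control Eilenberg–Mac Lane spaces of unbounded rank there (A.4). Categories of this kind were used for another purpose in [BSS].

Finite commutative models are classical over $\mathbb Q$ [Su] and after inverting small primes [An]. Other integral models use structure beyond multilinear cochain operations: nilpotent simplicial groups [Cu], Tate coalgebras in spectra [He], spherical cochains with Frobenius data [Yu], and binomial rings [Ho]. For a fixed pair of spaces, Podkorytov [Po] separates homotopy classes by invariants of finite degree.

The plan is the following.

§1 - Proof of theorem A.

§2 - Proof of theorem B.

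§3 - Finite models.

Appendix A - Technicalities on sequences of complexes.

Appendix B - Cochains on Eilenberg–Mac Lane spaces.

## §1 - Proof of theorem A.

**1.1 Preliminaries.** We use $\infty$-categories [L1], so limits, tensor products and mapping spaces are derived. *Commutative algebra* means unital $E_\infty$-algebra. Chains and cochains are integral unless stated otherwise.

For a simply connected space $T$, write $T_{\mathbb Q}$ for its rationalization, $\hat T_p$ for its $p$-completion, and $\hat T=\prod_p\hat T_p$. These functors preserve fibre sequences of simply connected spaces, and $T\simeq\hat T\times_{\hat T_{\mathbb Q}}T_{\mathbb Q}$. No finiteness is needed for this ([BK], [DDK]).

**1.2 The operads $\mathcal O_N$.** Let $\mathcal O_0$ be the trivial topological operad. Obtain $\mathcal O_N$ from $\mathcal O_{N-1}$ by freely attaching, along a cellular map, one cell $\Sigma_j\times D^q$ of some arity $j\ge2$. We require the union $\mathcal O$ to be contractible in each positive arity. Such a sequence exists, because countably many cells suffice and each attaching map involves finitely many of them. The theorems hold for any choice.

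The cellular chains of $\mathcal O_N$ form the operad with generators $\mu_1,\dots,\mu_N$ described in the introduction. Its algebras, with quasi-isomorphisms inverted, are the $\mathcal O_N$-algebras in the derived $\infty$-category [Hi]. We use two formal properties, valid in any symmetric monoidal $\infty$-category.

**F1.** $\mathrm{Alg}_{\mathcal O}\simeq\lim_N\mathrm{Alg}_{\mathcal O_N}$. In the stable presentable case, adjoining a unit identifies $\mathcal O$-algebras with augmented commutative algebras ([L1], 5.4.4.10).

**F2.** The space $\mathrm{Map}_{\mathcal O_N}(A,B)$ is obtained from the spaces $\mathrm{Map}(A^{\otimes j},B)$ by finitely many finite limits, whose shapes depend only on $N$. This is natural in $A$, in $B$, and for symmetric monoidal functors.

To see F2, note that an algebra over the free operad on $\Sigma_j\times T$ is an object $A$ with a map $T\to\mathrm{Map}(A^{\otimes j},A)$. Morphisms of such algebras form the equalizer of $\mathrm{Map}(A,B)\rightrightarrows\mathrm{Map}(A^{\otimes j},B)^T$. Attaching a cell gives a pullback of categories of algebras, with $T=S^{q-1}$ and $T=D^q$.

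**1.3 Sequences of complexes.** For a sequence $(S_i)_{i\ge1}$ of groups, complexes or spaces, put
$$\langle S_i\rangle=\operatorname{colim}_k\prod_{i\ge k}S_i .$$
This construction commutes with finite limits, and with homotopy and cohomology groups. "Almost all $i$" means all but finitely many.

Let $\mathcal D=\operatorname{colim}_k\prod_{i\ge k}\mathrm{Mod}_{\mathbb Z}$. Its objects are sequences of complexes, its tensor product is termwise, and
$$\mathrm{Map}_{\mathcal D}(M,M')=\langle\mathrm{Map}(M_i,M'_i)\rangle .$$
Let $\mathcal C_0\subset\mathcal D$ consist of the sequences of complexes of finitely generated free groups whose degrees lie in a bounded range independent of $i$. The ranks need not be bounded. Such a sequence concentrated in degree 0 is called a *lattice*.

Put $\mathcal C=\mathrm{Ind}(\mathcal C_0)$. Restricting representable functors gives an exact functor
$$\mathcal D\to\mathcal C,\qquad M\mapsto[M],$$
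which is the identity on $\mathcal C_0$. It is lax symmetric monoidal, being the restriction of the right adjoint of $\mathrm{Ind}(\mathcal C_0)\to\mathrm{Ind}(\mathcal D)$.

Constant sequences of finite complexes define a symmetric monoidal left adjoint $\mathrm{Mod}_{\mathbb Z}\to\mathcal C$, whose right adjoint we denote by $\Gamma$. The lattices $V$ are compact dualizable generators of $\mathcal C$. Hence the functors $\Gamma(V\otimes-)$ preserve limits and colimits, and together they detect equivalences. We have
$$\Gamma(V\otimes[M])=\langle V_i\otimes M_i\rangle .$$

For $B\in\mathcal C$ put
$$B/n=B\otimes\mathbb Z/n,\qquad \hat B_p=\lim_s B/p^s,\qquad \hat B=\prod_p\hat B_p,\qquad B_{\mathbb Q}=B\otimes\mathbb Q .$$
All of these are formed in $\mathcal C$. Thus $[M]_{\mathbb Q}$ allows only denominators independent of $i$. Applying the functors $\Gamma(V\otimes-)$ shows that $B\simeq\hat B\times_{\hat B_{\mathbb Q}}B_{\mathbb Q}$.

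Suppose that $A_i$ is an $\mathcal O_i$-algebra for each $i$. Restricting $A_i$ to $\mathcal O_{\min(N,i)}$ gives an $\mathcal O_N$-algebra in $\mathcal D$, compatibly with $N$. By F1 we obtain a functor
$$\Psi:\prod_i\mathrm{Alg}_{\mathcal O_i}(\mathrm{Mod}_{\mathbb Z})\longrightarrow\{\text{augmented commutative algebras in }\mathcal C\},\qquad \Psi(A)=[\mathbb Z\oplus A_i].$$
The same construction applies over $\mathbb F_p$, and commutes with reduction mod $p$.

**1.4 Sequences of spaces.** Let $\mathcal S$ be the $\infty$-category of sequences $P=(P_i)$ of pointed simply connected spaces of finite type whose homotopy groups vanish above a degree independent of $i$. A functor from $\mathcal S$ to spaces is called *exact* if it preserves the point and the fibre sequences $P'\to P\to K$ with all three terms in $\mathcal S$.

**F3.** A natural transformation of exact functors is an equivalence if it is one on $K(V,m)$ for all lattices $V$ and all $m\ge2$.

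Indeed, let $\pi$ be a sequence of finitely generated abelian groups. A resolution $0\to V_1\to V_0\to\pi\to0$ presents $K(\pi,m)$ as the fibre of $K(V_1,m+1)\to K(V_0,m+1)$. One then climbs the Postnikov towers, which have bounded length.

For a commutative algebra $B$ in $\mathcal C$, define
$$E(P;B)=\mathrm{Map}_{\mathrm{CAlg}(\mathcal C)}([C^*P],B),\qquad U(P;B)=\mathrm{Map}_{\mathcal C}([C^*P],B),$$
and let $u:E\to U$ be the forgetful map. Both functors preserve limits in $B$, and $E$ is exact in $P$ by Lemma A.3. If $B$ lies in $\mathcal C_0$, Lemma A.2 gives
$$U(P;B)=\langle\mathrm{Map}(C^*P_i,B_i)\rangle=\langle\mathrm{Map}(B_i^\vee,C_*P_i)\rangle. \tag{1}$$

Let $M$ be a sequence in $\mathcal C_0$ with homology in homological degrees $\ge2$. The Dold–Kan correspondence gives $K(M)\in\mathcal S$, with $K(\Sigma^m\pi)=K(\pi,m)$. The natural chain map $C_*K(M)\to M$ defines
$$\mathrm{ev}:E(K(M);B)\xrightarrow{u}U(K(M);B)\to\Omega^\infty\Gamma(M\otimes B).$$

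Finally let $X=(X_i)$ be a sequence of finite complexes of dimension $\le d$. Put $B_X=[C^*X]$ and $G(P;X)=\langle\mathrm{Map}(X_i,P_i)\rangle$. The cochain functor gives a map of exact functors
$$c:G(P;X)\to E(P;B_X).$$
We may take each $X_i$ to be an ordered simplicial complex of dimension $\le d$ ([Ha], 2C.5). Let $X(q)$ be the sequence of sets of $q$-simplices. Then
$$G(P;X)=\lim_qG(P;X(q)),\qquad B_X=\lim_qB_{X(q)}. \tag{2}$$
These limits are taken over the ordinals $[0],\dots,[d]$ and the increasing injections. They are finite, so they commute with $\langle-\rangle$ and $[-]$.

Let $W=\prod_pW(\overline{\mathbb F}_p)$ be the product of the rings of Witt vectors.

**1.5 Proposition.** *Let $B$ be a commutative algebra in $\mathcal C$, and let $P\in\mathcal S$.*

*a) If $B$ is a $\mathbb Q$-algebra, then $\mathrm{ev}$ is an equivalence for $P=K(V,m)$.*

*b) The map $E(P;\hat B_p)\to E(P;B/p)$ is an equivalence.*

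*c) Let $X$ be a sequence of finite sets, $B=B_X$ and $G=G(P;X)$. Then $c$ extends to maps $\hat G_p\to E(P;\hat B_p)$, natural in $P$ and $X$. Their product $\hat c$ induces equivalences*
$$\text{(i)}\quad G\simeq\hat G\times_{E(P;\hat B_{\mathbb Q})}E(P;B_{\mathbb Q}),\qquad\qquad\text{(ii)}\quad\hat G\simeq E\big(P;\widehat{B\otimes W}\big).$$

**Proof.** Lemma A.4 identifies $E(K(V,m);B)$ with the space of commutative algebra maps $C^*K(\mathbb Z,m)\to\Gamma(V\otimes B)$. So a) and b) follow from Lemma B.2 and F3.

In c), the space $G$ is simply connected. For any space $T$ we have $E(P;B')^T=E(P;B'^{\,T})$. Hence $E(P;\hat B_p)$ is local for mod $p$ homology, and $E(P;B')$ is local for rational homology when $B'$ is a $\mathbb Q$-algebra. The universal properties of localization give $\hat c$, together with compatible maps
$$G_{\mathbb Q}\to E(P;B_{\mathbb Q}),\qquad \hat G_{\mathbb Q}\to E(P;\hat B_{\mathbb Q}).$$
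By the arithmetic square for $G$, it suffices to show that these two maps and the map (ii) are equivalences. All the functors involved are exact, so we may assume $P=K(V,m)$.

Then $R=\Gamma(V\otimes B)$ is a ring of the form $\langle\mathbb Z^{b_i}\rangle$, and $G=K(R,m)$, $\hat G=K(\hat R,m)$. By a), the two maps above are the identifications with $K(R_{\mathbb Q},m)$ and $K(\hat R_{\mathbb Q},m)$. By b), the target of (ii) is
$$\prod_p\mathrm{Map}\big(C^*K(\mathbb Z,m),R\otimes\overline{\mathbb F}_p\big).$$
This is the completion of $G$, by Lemma B.2 c). ∎

**1.6 Proposition.** *Let $X$ be a sequence of finite complexes of dimension $\le d$. There is a map $r:E(P;B_X)\to G(P;X)$ such that $u\circ c\circ r\simeq u$ and such that $r\circ c$ is an equivalence. Moreover $E(P;[\mathbb Z])$ is connected.*

**Proof.** By (2), it suffices to treat sequences of finite sets, naturally in $X$ and $P$. We keep the notation of 1.5 c), and omit $P$.

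Let $\mathbb Z$ act on $W$ by the Frobenius $\varphi$. The map $\varphi-1$ is onto with kernel $\hat{\mathbb Z}$, so $W^{h\mathbb Z}=\hat{\mathbb Z}$. The algebra $S=C^*(S^1;\hat{\mathbb Z})=\hat{\mathbb Z}^{h\mathbb Z}$ therefore has two augmentations:

- $e_0$, evaluation at the base point;
- $e_1$, the map $\hat{\mathbb Z}^{h\mathbb Z}\to W^{h\mathbb Z}=\hat{\mathbb Z}$.

Composing them with the map
$$\hat G^{S^1}\to E(\hat B)^{S^1}=E(\hat B\otimes_{\hat{\mathbb Z}}S)$$
induced by $\hat c$ gives two maps $j_0,j_1:\hat G^{S^1}\to E(\hat B)$.

The map $j_0$ is evaluation of a loop at its base point, followed by $\hat c$. The map $j_1$ is obtained from the equivalence 1.5 (ii) by taking homotopy fixed points, where $\mathbb Z$ acts trivially on $\hat G$. Indeed $(\widehat{B\otimes W})^{h\mathbb Z}=\hat B$. Thus $j_1$ is an equivalence.

As a module, $S=\hat{\mathbb Z}\oplus\Sigma^{-1}\hat{\mathbb Z}$. The linear retractions of its unit form the connected space $K(\hat{\mathbb Z},1)$. Choose, once and for all, a path from $e_1$ to $e_0$ in this space. The algebra $S_{\mathbb Q}$ is free over $\hat{\mathbb Z}_{\mathbb Q}$ on one class of degree 1. So its space of augmentations is equivalent to its space of linear retractions, and the rationalized path lifts to a path of algebra maps. We obtain a homotopy between $j_1$ and $j_0$ as maps
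$$\hat G^{S^1}\longrightarrow U(\hat B)\times_{U(\hat B_{\mathbb Q})}E(\hat B_{\mathbb Q}). \tag{3}$$

Now start from $E(B)=E(\hat B)\times_{E(\hat B_{\mathbb Q})}E(B_{\mathbb Q})$. Replace $E(\hat B)$ by $\hat G^{S^1}$ using $j_1$, replace $j_1$ by $j_0$ using (3), and apply 1.5 (i). This gives
$$E(B)\simeq\hat G^{S^1}\times_{\hat G}G .$$
Let $r$ be the projection to $G$. Its fibre $\Omega\hat G$ is connected, so $E(B)$ is connected. Since $U(B)=U(\hat B)\times_{U(\hat B_{\mathbb Q})}U(B_{\mathbb Q})$, the homotopy (3) also gives $ucr\simeq u$. Everything is natural in $P$ and $X$.

On $K(V,m)$ we have $\mathrm{ev}\circ c\circ rc\simeq\mathrm{ev}\circ c$, and $\mathrm{ev}\circ c$ is an equivalence. By F3, $rc$ is an equivalence for every $P$. ∎

**1.7 End of the proof of Theorem A.** If 1) or 2) holds for some $N$, it holds for all larger $N$. So we may prove them separately.

Suppose that 1) fails for every $N$. For each $i$, choose $X_i$, $Y_i$ and a morphism of $\mathcal O_i$-algebras $f_i:\tilde C^*Y_i\to\tilde C^*X_i$ which is not chain homotopic to an induced map. Let $P_i$ be the $d$-th Postnikov section of $Y_i$. The map $Y_i\to P_i$ is $(d+1)$-connected, so we have bijections on homotopy classes
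$$\pi_0\mathrm{Map}(X_i,Y_i)\cong\pi_0\mathrm{Map}(X_i,P_i),\qquad \pi_0\mathrm{Map}(C_*X_i,C_*Y_i)\cong\pi_0\mathrm{Map}(C_*X_i,C_*P_i). \tag{4}$$
Free and pointed homotopy classes agree here, since the targets are simply connected.

Restrict $f_i$ to $\tilde C^*P_i$ and apply $\Psi$. This gives a point $f\in E(P;B_X)$. The point $r(f)$ is represented by maps $g_i:X_i\to P_i$. By 1.6 and (1), $g_i^*$ is chain homotopic to the restriction of $f_i$ for almost all $i$. By (4), $f_i$ is then chain homotopic to an induced map. This is a contradiction.

Suppose that 2) fails for every $N$. Choose non-homotopic maps $g_i,g_i':X_i\to Y_i$ which induce the same morphism of $\mathcal O_i$-algebras. They define points $g,g'\in G(P;X)$, and $\Psi$ provides a path from $c(g)$ to $c(g')$. Since $rc$ is an equivalence, $g$ and $g'$ lie in the same component. By (4), $g_i\simeq g'_i$ for almost all $i$, which is again a contradiction.

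For 3), part 1) realizes the given equivalence by a map $X\to Y$. This is a homology isomorphism between simply connected spaces, hence a homotopy equivalence. ∎

## §2 - Proof of theorem B.

**2.1 The functor $G_A$.** Fix $d$ and $N$, and suppose that no $N'$ exists. For each $i\ge N$, choose an admissible $d$-model $A_i$ of order $i$ for which the conclusion fails. Let $A=\Psi((A_i))$. For each prime $p$, admissibility gives a sequence $X_p=(X_{p,i})$, defined for almost all $i$, and an equivalence of commutative $\mathbb F_p$-algebras in $\mathcal C$
$$B_{X_p}/p\simeq A/p .$$

Put $G_p(P)=\lim_q\widehat{G(P;X_p(q))}_p$, with the limit as in (2). This is an exact functor of $P$. By 1.5 b) and c) there is a natural map
$$G_p(P)\to E\big(P;\widehat{(B_{X_p})}_p\big)\simeq E(P;B_{X_p}/p)\simeq E(P;A/p)\simeq E(P;\hat A_p).$$
Define
$$G_A(P)=\Big(\prod_pG_p(P)\Big)\times_{E(P;\hat A_{\mathbb Q})}E(P;A_{\mathbb Q}).$$
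This functor is exact, and the arithmetic square of $A$ gives a natural map $G_A(P)\to E(P;A)$.

**2.2 Lemma.** *Let $\pi$ be a sequence of finitely generated abelian groups, and let $m\ge2$. Then the map $G_A(K(\pi,m))\to\Omega^\infty\Gamma(\Sigma^m\pi\otimes A)$ induced by $\mathrm{ev}$ is an equivalence.*

**Proof.** By exactness we may assume that $\pi=V$ is a lattice. By 1.5 a) and the arithmetic square, it is then enough to show, for $M=\Sigma^mV$, that
$$\theta_M:G_p(K(M))\to\Omega^\infty\Gamma(M\otimes\hat A_p)$$
is an equivalence.

Write $B=B_{X_p}$. For every $M$ as in 1.4, $\mathrm{ev}$ identifies $G_p(K(M))$ with $\Omega^\infty\Gamma(M\otimes\hat B_p)$. For sequences of finite sets this holds because $p$-completion commutes with $\Omega^\infty$ on simply connected objects, and the general case follows from (2).

Take first $M=\Sigma^mV/p$. Evaluating an algebra map on a mod $p$ class uses only the reduction of that map mod $p$. So $\theta_M$ is the equivalence induced by $B/p\simeq A/p$.

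The fibre sequences
$$K(V/p^{s+1},m)\to K(V/p^s,m)\to K(V/p,m+1)$$
now show that $\theta_M$ is an equivalence for $M=\Sigma^mV/p^s$. For $M=\Sigma^mV$, both the source and the target of $\theta_M$ are the limits over $s$ of these. ∎

**2.3 Lemma.** *For every $m\ge2$ there are $P\in\mathcal S$ and $\xi\in G_A(P)$ with the following property. Let $\alpha_i:\mathbb Z\oplus A_i^\vee\to C_*P_i$ be the chain maps which $\xi$ defines by (1). Then, for almost all $i$, the cone of $\alpha_i$ has no homology in degrees $\le m$.*

**Proof.** For $m=2$ take $P=*$. Assume that $(P,\xi)$ has been found for $m$. We drop the index $i$, and use a point for the finitely many exceptional indices.

Let $C$ be the cone of $\alpha$, put $\pi=H_{m+1}C$, and let $t:C\to\Sigma^{m+1}\pi$ be the truncation. The composite $C_*P\to C\to\Sigma^{m+1}\pi$ is represented by a map $\kappa:P\to K(\pi,m+1)$. Let $P'\in\mathcal S$ be its fibre.

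The cone provides a null-homotopy of $\kappa\alpha$. By 2.2 and exactness, this null-homotopy determines a lift $\xi'\in G_A(P')$ of $\xi$. Let $\alpha'$ be the chain map of $\xi'$, and let $C'$ be the cone of $C_*P'\to C_*P$. There is a cofibre sequence
$$\mathrm{cone}(\alpha')\to C\to C'.$$
The null-homotopy of $\kappa$ on $P'$ defines a map $t':C'\to\Sigma^{m+1}\pi$. By the choice of $\xi'$, the composite $C\to C'\to\Sigma^{m+1}\pi$ is $t$.

By the relative Hurewicz theorem, $t'$ is an isomorphism on homology in degrees $\le m+1$. The Serre spectral sequence gives $H_{m+2}C'=0$, because $H_{m+1}K(\pi,m)=0$ and $P$ is simply connected. Hence $C\to C'$ is bijective on homology in degrees $\le m+1$ and onto in degree $m+2$. So the cone of $\alpha'$ has no homology in degrees $\le m+1$. ∎

**2.4 End of the proof of Theorem B.** Apply 2.3 with $m$ large compared with $d$ and $N$. We get a commutative algebra map $[C^*P]\to A$. Since $E(P;[\mathbb Z])$ is connected (1.6), this map lifts to a map of augmented algebras, that is, to a map of $\mathcal O$-algebras $[\tilde C^*P_i]\to[A_i]$.

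By F2 and Lemma A.2,
$$\mathrm{Map}_{\mathcal O_N}([\tilde C^*P_i],[A_i])\simeq\langle\mathrm{Map}_{\mathcal O_N}(\tilde C^*P_i,A_i)\rangle .$$
So for almost all $i$ there is a morphism of $\mathcal O_N$-algebras $h:\tilde C^*P_i\to A_i$ whose fibre is equivalent to a free complex in degrees $>m$. Fix such an $i$.

The group $H_dP_i$ is free, and $H_jP_i=0$ for $d<j<m$. A minimal cell structure on $P_i$ ([Ha], 4C.1) therefore has no cells in these dimensions $j$. Its $d$-skeleton $X$ is a simply connected finite complex, and $\tilde C^*P_i\to\tilde C^*X$ is bijective on cohomology in degrees $\le d$.

For every $j\ge1$, the map
$$\mathrm{Map}(A_i^{\otimes j},\tilde C^*X)\to\mathrm{Map}((\tilde C^*P_i)^{\otimes j},\tilde C^*X)$$
induced by $h$ is $(m-d-1)$-connected. The finite limits of F2 lower connectivity by an amount which depends only on $N$. For $m$ large, the map
$$\mathrm{Map}_{\mathcal O_N}(A_i,\tilde C^*X)\to\mathrm{Map}_{\mathcal O_N}(\tilde C^*P_i,\tilde C^*X)$$
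is therefore onto on components.

Thus $\tilde C^*P_i\to\tilde C^*X$ factors through a morphism of $\mathcal O_N$-algebras $A_i\to\tilde C^*X$. This morphism is bijective on cohomology in degrees $\le d$, and both sides have no cohomology above $d$. It is an equivalence, which contradicts the choice of $A_i$. ∎

## §3 - Finite models.

**3.1 Proof of Theorem C.** Let $X$ be a simply connected finite complex of dimension $\le d$. Then $\tilde C^*X$ is quasi-isomorphic to a finitely generated free complex in degrees $2,\dots,d$. The operad is cofibrant, so the $\mathcal O_{N'}$-structure transfers to this complex ([BM], Theorem 3.5). The resulting model is admissible, with $X_p=X$ for every $p$.

The map of Theorem C is thus well defined. It is injective by Theorem A and surjective by Theorem B. For the last statement, $H^*(X^{S^1};\mathbb F_p)$ depends only on the homotopy type of $X$, and the Jones isomorphism respects products and Steenrod operations [NT]. ∎

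**3.2 Example.** *Integer coefficients are needed.* Fix $p$ and $N$, and consider the Moore spaces $S^2\cup_{p^s}e^3$, $s\ge1$. By transfer, each one defines an $\mathcal O_N$-structure on the graded vector space with one copy of $\mathbb F_p$ in degree 2 and one in degree 3. There are only finitely many such structures. So infinitely many of these spaces have equivalent mod $p$ cochains as $\mathcal O_N$-algebras, although their $p$-completions are pairwise inequivalent.

**3.3 Example.** *The list must grow with $d$.* Since $\mathcal O_N$ has finitely many cells, its map to the $E_\infty$-operad factors up to homotopy through the little $n$-cubes operad $E_n$ for some $n$. The cochains of an $n$-fold suspension form a trivial $E_n$-algebra ([HL], Theorem A). Hence $\Sigma^n\mathbb CP^2$ and $S^{n+2}\vee S^{n+4}$ have equivalent integral cochains as $\mathcal O_N$-algebras. They are distinguished by $Sq^2$. So the phenomenon of [NT], 3.8, occurs for every finite list of operations.

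## Appendix A - Technicalities on sequences of complexes.

We keep the notation of 1.3 and 1.4.

**A.1 Uniform colimits.** Both statements below follow by applying $H^q\Gamma(V\otimes-)$.

a) Let $M_i=\operatorname{colim}_kM_i^k$. Suppose that, for each $q$, the map $H^qM^k_i\to H^qM_i$ is bijective for all $k$ beyond a bound independent of $i$. Then $\operatorname{colim}_k[M^k]\simeq[M]$.

b) Let $F$ be a single complex with finitely generated cohomology in each degree, and let $V$ be a lattice. Then $F\otimes V\simeq[F\otimes V_i]$.

Say that $M\in\mathcal D$ has *finite type* if each $M_i$ is equivalent to a complex of finitely generated free groups in cohomological degrees $\ge0$.

**A.2 Lemma.** *If $M$ and $M'$ have finite type and $A\in\mathcal C_0$, then*
$$[M]\otimes[M']\simeq[M\otimes M'],\qquad\mathrm{Map}_{\mathcal D}(M,A)\simeq\mathrm{Map}_{\mathcal C}([M],A).$$

**Proof.** Over $\mathbb Z$ we can split $M_i=\bigoplus_{j\ge0}M_i^{(j)}$, with $M_i^{(j)}$ finitely generated and free in degrees $j$ and $j+1$. Each $M^{(j)}$ lies in $\mathcal C_0$. By A.1 a),
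$$[M]=\bigoplus_jM^{(j)},\qquad[M\otimes M']=\bigoplus_{j,l}M^{(j)}\otimes M'^{(l)}.$$
This proves the first claim. The second compares $\langle\prod_j\mathrm{Map}(M^{(j)}_i,A_i)\rangle$ with $\prod_j\langle\mathrm{Map}(M^{(j)}_i,A_i)\rangle$. These agree, because only a finite set of indices $j$, independent of $i$, contributes to a given homotopy group. ∎

**A.3 Lemma.** *For a fibre sequence $P'\to P\to K$ in $\mathcal S$, we have $[C^*P']\simeq[C^*P]\otimes_{[C^*K]}[\mathbb Z]$.*

**Proof.** By the Eilenberg–Moore theorem, $C^*P'_i$ is the realization of the bar construction $C^*P_i\otimes(C^*K_i)^{\otimes\bullet}$. The $k$-th layer of its skeletal filtration is $\Sigma^kC^*P_i\otimes(\tilde C^*K_i)^{\otimes k}$. This lies in degrees $\ge k$, since $K_i$ is simply connected. By exactness and A.1 a), the functor $[-]$ commutes with this realization. By A.2 it commutes with the tensor products. ∎

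Now let $V=(\mathbb Z^{b_i})$, where the $b_i$ are totally ordered finite sets. We regard $V$ as a commutative algebra under the pointwise product.

**A.4 Lemma.** *Restriction along the projections $K(V_i,m)\to K(\mathbb Z,m)$ gives an equivalence, natural in $B$,*
$$E(K(V,m);B)\simeq\mathrm{Map}_{\mathrm{CAlg}(\mathbb Z)}\big(C^*K(\mathbb Z,m),\Gamma(V\otimes B)\big).$$

**Proof.** The functor $B\mapsto\Gamma(V\otimes B)$ on commutative algebras preserves limits and filtered colimits, so it has a left adjoint $T$. On free algebras, $T(\mathrm{Sym}\,M)=\mathrm{Sym}(M\otimes V^\vee)$. The inclusions of the tensor factors define a natural map $T(D)\to[D^{\otimes b_i}]$. We must show that it is an equivalence for $D=C^*K(\mathbb Z,m)$.

Let $\Lambda_j\subset(V^\vee)^{\otimes j}$ be the lattice spanned by the strictly increasing $j$-tuples. For an augmented algebra $D=\mathbb Z\oplus\bar D$ there is a termwise decomposition
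$$D^{\otimes b_i}=\bigoplus_{j\ge0}\bar D^{\otimes j}\otimes\Lambda_{j,i}. \tag{5}$$
The unit of the adjunction gives a map $\bar D\otimes V^\vee\to T(D)$. Multiplying and restricting to the $\Lambda_j$, we get a map in $\mathcal C$, natural in the augmented algebra $D$,
$$\lambda_D:\bigoplus_{j\ge0}\bar D^{\otimes j}\otimes\Lambda_j\to T(D).$$
We claim that $\lambda_D$ is always an equivalence.

Both sides preserve sifted colimits in $D$. So we may take $D=\mathrm{Sym}\,M$ with $M$ a finite free complex, and work in a fixed weight $w$. Consider
$$\bigoplus_{j\le w}(\bar D^{\otimes j})_w\otimes\Lambda_j\longrightarrow\mathrm{Sym}^w(M\otimes V^\vee)\longrightarrow[\mathrm{Sym}^w(M\otimes V_i^\vee)].$$
The second map is an equivalence by A.1 a), applied to the finite skeleta of $B\Sigma_w$. The composite is an equivalence by (5) and A.1 b). This proves the claim.

For $D=C^*K(\mathbb Z,m)$, the complex $\bar D^{\otimes j}$ has finitely generated cohomology in each degree, and none below degree $2j$. By (5) and A.1, the composite of $\lambda_D$ with $T(D)\to[D^{\otimes b_i}]$ is an equivalence. Hence $T(D)\simeq[D^{\otimes b_i}]=[C^*K(V,m)]$. ∎

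## Appendix B - Cochains on Eilenberg–Mac Lane spaces.

**B.1** We use the following results of Mandell ([M1], §6, and [M2], §§3–4; see also [L2], §2). Let $F$ be the free commutative $\mathbb F_p$-algebra on a class $x$ of degree $m$.

1) $C^*(K(\mathbb Z/p,m);\mathbb F_p)\simeq F\otimes_F\mathbb F_p$, where the map $F\to F$ sends $x$ to $x-P^0x$.

2) For a discrete $\mathbb F_p$-algebra $R$, the operation $P^0$ acts on $\mathrm{Map}(F,R)=K(R,m)$ by the Frobenius of $R$.

3) The cotangent complex of $C^*(K(\mathbb Z/p,m);\mathbb F_p)$ over $\mathbb F_p$ vanishes.

We also use the classical equivalence $C^*(K(\mathbb Z,m);\mathbb F_p)\simeq\operatorname{colim}_sC^*(K(\mathbb Z/p^s,m);\mathbb F_p)$.

**B.2 Lemma.** *Let $D=C^*K(\mathbb Z,m)$ with $m\ge 2$, and let $R$ be a commutative $\mathbb Z$-algebra. Mapping spaces are those of commutative algebras.*

*a) If $R$ is a $\mathbb Q$-algebra, evaluation on the fundamental class gives $\mathrm{Map}(D,R)\simeq\Omega^\infty\Sigma^mR$.*

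*b) The map $\mathrm{Map}(D,\hat R_p)\to\mathrm{Map}(D,R/p)$ is an equivalence.*

*c) If $R=\langle\mathbb Z^{b_i}\rangle$ for finite sets $b_i$, the map*
$$K(R,m)=\langle K(\mathbb Z,m)^{b_i}\rangle\to\mathrm{Map}(D,R\otimes\overline{\mathbb F}_p)$$
*given by the cochain functor is a $p$-completion.*

**Proof.** a) The algebra $D\otimes\mathbb Q$ is free on the fundamental class.

b) By the Eilenberg–Moore theorem, the vanishing in B.1 3) extends to $K(\mathbb Z/p^s,m)$. Passing to the colimit, the cotangent complex of $D$ vanishes mod $p$, hence mod $p^s$. Maps from $D$ therefore lift uniquely along the square-zero extensions $R/p^{s+1}\to R/p^s$.

c) For any space $K$, the cochain functor gives a map
$$\langle K^{b_i}\rangle\to\mathrm{Map}(C^*K,R\otimes\overline{\mathbb F}_p).$$
Take first $K=K(\mathbb Z/p,m)$. Every element of $R/p$ satisfies $y^p=y$. So $1-\mathrm{Frob}$ is onto on $R\otimes\overline{\mathbb F}_p$, with kernel $R/p$. By B.1 1) and 2), the map is an equivalence.

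Both sides preserve the fibre sequences $K(\mathbb Z/p^{s+1},m)\to K(\mathbb Z/p^s,m)\to K(\mathbb Z/p,m+1)$. So the map is an equivalence for $K=K(\mathbb Z/p^s,m)$. In the limit,
$$\mathrm{Map}(D,R\otimes\overline{\mathbb F}_p)\simeq\lim_sK(R/p^s,m).$$
This is the $p$-completion of $K(R,m)$, since $R$ is torsion free. ∎
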